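\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\xv}{\mathbf{X}}
\newcommand{\yv}{\mathbf{Y}}
\newcommand{\Am}{\mathsf{A}}
\newcommand{\Bm}{\mathsf{B}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\Em}{\mathsf{E}}
\newcommand{\Gm}{\mathsf{G}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\Km}{\mathsf{K}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\Qm}{\mathsf{Q}}
\newcommand{\Sm}{\mathsf{S}}
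\newcommand{\Zm}{\mathsf{Z}}
\newcommand{\Lam}{\mathsf{\Lambda}}
\newcommand{\Gam}{\mathsf{\Gamma}}
\newcommand{\Om}{\mathsf{\Omega}}
\newcommand{\Del}{\mathsf{\Delta}}
\newcommand{\Th}{\mathsf{\Theta}}
\newcommand{\Ps}{\mathsf{\Psi}}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\gv}{\mathsf{g}}
\newcommand{\Rs}{R^{\star}}
\newcommand{\RG}{R_{\mathrm{G}}}
\newcommand{\RGb}{\overline{R}_{\mathrm{G}}}

\begin{document}

\title{On the Optimality of Gaussian Test Channels for Vector Sources with Individual Distortion Constraints and Side Information at Two Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector Gaussian source is compressed once for two decoders, each of which has its own Gaussian side information and its own individual distortion constraints. The rate-distortion function (RDF) of this Heegard-Berger problem has been determined only in special cases, and Gaussian test channels attain it in those cases. We show that they do not attain it in general. They are optimal for all distortion constraints, in all coordinate systems, if and only if the side information is degraded. For every non-degraded pair there are constraints under which a binary message, slightly biased by a quadratic function of the source, outperforms Gaussian test channels of every blocklength, even with time sharing. An explicit example has two components. We also give two positive results for arbitrary source length and side information. First, Gaussian test channels are exactly optimal unless the common layer of the best Gaussian scheme costs the two decoders the same rate. This determines the RDF below an explicit distortion threshold whenever the two conditional covariance matrices have different determinants. Second, Gaussian test channels never lose more than one bit per component, and their worst-case loss is linear in the source length.
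\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{ne} compressed record often serves several receivers. The receivers care about different components of the data, and each already holds some correlated data of its own. The smallest rate that satisfies all of them is the rate-distortion function (RDF). For a Gaussian source with quadratic distortion, one hopes to compute it by optimizing over a few covariance matrices.

Let \(\Dm\) be the error covariance matrix of a receiver. Three fidelity criteria are common.
\begin{itemize}
\item \textbf{Individual distortion criteria} bound each diagonal entry of \(\Dm\).
\item \textbf{The sum distortion criterion} bounds the trace of \(\Dm\).
\item \textbf{The covariance criterion} bounds \(\Dm\) in the semidefinite order.
\end{itemize}
For one receiver with individual constraints, Xiao and Luo~\cite{xiao} reduced the RDF to a determinant maximization (Max-Det) problem. Chen et al.~\cite{chen} recently described the spectrum of the optimal reconstruction and solved the problem in closed form for a class of structured sources. These results rest on the optimality of Gaussian test channels.

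The problem with two receivers and side information was introduced by Heegard and Berger~\cite{hb} and by Kaspi~\cite{kaspi}. It is solved when the side information is degraded~\cite{hb}, which is always the case for a scalar Gaussian source. For a vector source, each receiver may be better informed in different directions. Timo, Grant and Kramer~\cite{tgk} treated complementary side information, and Watanabe~\cite{watanabe} solved the product of two oppositely degraded sources. The closest earlier work is that of Unal and Wagner~\cite{uw}. They derived four lower bounds for vector Gaussian sources and determined the RDF for several classes, which involve diagonal matrices, scaled-identity constraints or trace constraints.

Two questions remain. The first is whether Gaussian test channels, which are optimal in the solved cases, are always optimal. With separate encoders, lattice codes can outperform the Gaussian Berger-Tung scheme~\cite{kp}, but that gain comes from computing a function that no single encoder observes. Here one encoder sees the whole source. The second question is what the RDF is when the side information and the constraints share no algebraic structure.

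We answer the first question, and we answer the second on a large set of parameters. Let \(\Km_i\) be the covariance matrix of the source given the side information of decoder \(i\). Our contributions are the following.
\begin{itemize}
\item \emph{Gaussian test channels are not optimal in general.} Theorem~\ref{thm:example} gives a two-component example in which each decoder wants one component. Theorem~\ref{thm:dichotomy} shows that Gaussian test channels are optimal for all constraints if and only if \(\Km_1-\Km_2\) is semidefinite. Both results allow the Gaussian scheme any blocklength and time sharing.
\item \emph{They are exactly optimal when one decoder is the bottleneck.} Theorem~\ref{thm:exact} proves this for arbitrary source length, side information and constraints. Corollary~\ref{cor:low} deduces the RDF for all individual distortions below an explicit threshold, assuming only \(\det\Km_1\neq\det\Km_2\).
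\item \emph{They are always nearly optimal.} Theorem~\ref{thm:gap} bounds their loss by one bit per component, and Corollary~\ref{cor:linear} shows that the linear order is correct.
\end{itemize}
We do not determine the exact RDF in the cases where Gaussian test channels fail.

\subsubsection*{Organization}
Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:prior} recalls the Heegard-Berger bound. Section~\ref{sec:arbitrary} contains the positive results and Section~\ref{sec:nondegraded} the negative ones. Section~\ref{sec:conclusion} concludes. The complete proofs are in the appendices.

\subsubsection*{Notation}
Random vectors are bold, and deterministic matrices and vectors are sans-serif. We write \(|\Am|\) for the determinant, \(\preceq\) for the semidefinite order, \(\oplus\) for the direct sum, and \(\bv_l\) for the \(l\)-th standard basis vector. Logarithms are natural, so one bit equals \(\log 2\).

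\section{System Model}\label{sec:model}

\subsection{Setup}

The source is \(\xv\sim\mathcal N(0,\Km)\), of length \(N\), with \(\Km\succ0\). Decoder \(i\in\{1,2\}\) observes \(\yv_i\), which is jointly Gaussian with \(\xv\). We assume
\begin{align}
\Km_i\triangleq\Cov(\xv\mid\yv_i)\succ0 .
\end{align}
Every pair with \(0\prec\Km_i\preceq\Km\) arises in this way. The side information is \emph{degraded} if \(\Km_1\succeq\Km_2\) or \(\Km_2\succeq\Km_1\).

The requirement of decoder \(i\) is a set \(\mathcal D_i\) of positive semidefinite matrices \(\Dm\). It is defined by finitely many constraints of the form \(\tr(\Am\Dm)\le e\), with \(\Am\succeq0\) and \(e>0\), or of the form \(\Dm\preceq\Bm\), with \(\Bm\succ0\). This covers the three criteria above. Individual distortion constraints are the case
\begin{align}\label{eq:individual}
\mathcal D_i=\{\Dm\succeq0:\ \Dm_{ll}\le e_{il},\ 1\le l\le N\},
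\end{align}
where some components may be left unconstrained.

\subsection{Definition of RDF}

A code of blocklength \(n\) and rate \(R\) maps \(n\) independent copies \(\xv^n\) of the source to a message \(M\) with at most \(e^{nR}\) values. Decoder \(i\) forms \(\widehat\xv_i^n\) from \((M,\yv_i^n)\). Its distortion matrix is
\begin{align}
\frac1n\sum_{t=1}^n\EE\big[(\xv(t)-\widehat\xv_i(t))(\xv(t)-\widehat\xv_i(t))^{\T}\big].
\end{align}

\begin{definition}[RDF]
The RDF \(\Rs\) is the infimum of all \(R\) with the following property. For every \(\delta>0\), some code of rate at most \(R+\delta\) has its distortion matrices in \((1+\delta)\mathcal D_1\) and \((1+\delta)\mathcal D_2\).
\end{definition}

Without side information and with identical individual constraints, \(\Rs\) is the RDF studied in~\cite{xiao,chen}.

\section{Prior Results}\label{sec:prior}

\subsection{The Heegard-Berger Bound}

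\begin{lemma}[\cite{hb}; see also \cite{tcg,uw}]\label{lem:hb}
Let \((W,U_1,U_2)\) be conditionally independent of \((\yv_1,\yv_2)\) given \(\xv\). Suppose that, for \(i=1,2\), some estimate of \(\xv\) from \((W,U_i,\yv_i)\) has its distortion matrix in \(\mathcal D_i\). Then
\begin{align}\label{eq:hb}
\Rs\le\max_{k\in\{1,2\}}I(\xv;W\mid\yv_k)+\sum_{i=1}^2I(\xv;U_i\mid W,\yv_i).
\end{align}
\end{lemma}

The \emph{common layer} \(W\) is decoded by both decoders, and the \emph{private layer} \(U_i\) by decoder \(i\) alone. We use the lemma only with Gaussian and binary auxiliary variables, to which the finite-alphabet statement extends by the usual quantization argument.

\subsection{Gaussian Test Channels}

A Gaussian common layer is equivalent to \(\Lam^{1/2}\xv\) plus standard Gaussian noise, for some \(\Lam\succeq0\). We call \(\Lam\) its \emph{precision}. It reduces the error covariance of decoder \(i\) to \(\Cm_i=(\Km_i^{-1}+\Lam)^{-1}\), and a Gaussian private layer reduces it further to any \(\Dm_i\) with \(0\prec\Dm_i\preceq\Cm_i\). We call \((\Lam,\Dm_1,\Dm_2)\) \emph{feasible} if
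\begin{align}\label{eq:feasible}
\Lam\succeq0,\qquad 0\prec\Dm_i\preceq\Cm_i,\qquad\Dm_i\in\mathcal D_i\quad(i=1,2).
\end{align}
The right-hand side of Eq.~\eqref{eq:hb} then equals \(\max\{r_1,r_2\}\), where
\begin{align}\label{eq:rk}
r_k=\frac12\log\frac{|\Km_k|}{|\Cm_k|}+\frac12\sum_{i=1}^2\log\frac{|\Cm_i|}{|\Dm_i|}.
\end{align}

\begin{definition}[Gaussian rates]\label{def:gaussian}
\(\RG\) is the minimum of \(\max\{r_1,r_2\}\) over feasible points.

More generally, apply Gaussian test channels to blocks of \(n\) letters, so that \(\Km_i\) becomes \(\Id_n\otimes\Km_i\). Divide the rates by \(n\), and replace each error covariance by the average of its \(n\) diagonal blocks. A \emph{Gaussian tuple} is a convex combination of tuples \((r_1,r_2,\Dm_1,\Dm_2)\) obtained in this way, with any values of \(n\). \(\RGb\) is the infimum of \(\max\{r_1,r_2\}\) over Gaussian tuples with \(\Dm_i\in\mathcal D_i\).
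\end{definition}

Lemma~\ref{lem:hb} gives \(\Rs\le\RGb\le\RG\). The minima of \(r_1\), \(r_2\) and \(\max\{r_1,r_2\}\) over the feasible set are attained. Indeed, \(2r_1=\log(|\Km_1|/|\Dm_1|)+\log(|\Cm_2|/|\Dm_2|)\), and both terms are nonnegative. A bound on \(r_1\) therefore bounds \(\Dm_1^{-1}\), then \(\Lam\preceq\Dm_1^{-1}\), and then \(\Dm_2^{-1}\), so the sublevel sets are compact.

\section{Source Compression with Arbitrary Side Information and Distortion Constraints}\label{sec:arbitrary}

In this section, no relation is assumed among \(\Km\), \(\Km_1\), \(\Km_2\) and the constraints.

\subsection{Exact RDF with One Bottleneck Decoder}

\begin{theorem}\label{thm:exact}
Let \(k\in\{1,2\}\). At every local minimizer of \(r_k\) over the feasible set, \(r_k\le\Rs\). Consequently:
\begin{enumerate}
\item If \(r_k=\max\{r_1,r_2\}\) at such a point, then \(\Rs=\RG=r_k\).
\item \(\Rs=\RG\) unless every minimizer of \(\max\{r_1,r_2\}\) has \(r_1=r_2\).
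\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
From the Karush-Kuhn-Tucker (KKT) multipliers we construct two nested Gaussian observations of the source. The first improves on \(\yv_1\), and the second improves on both \(\yv_1\) and \(\yv_2\). Revealing them in turn gives three entropy inequalities, which are all tight at the given point. The complete proof is in Appendix~\ref{app:exact}.
\end{IEEEproof}

Lower bounds based on enhanced side information are due to Unal and Wagner~\cite{uw}, and the use of KKT multipliers to design an enhancement goes back to~\cite{wss}. What is new is a choice of the enhanced observations that is tight without any structural assumption.

If \(\Km_1\succeq\Km_2\), then \(2(r_1-r_2)=\log|\Id+\Lam\Km_1|-\log|\Id+\Lam\Km_2|\ge0\) at every feasible point. Theorem~\ref{thm:exact} thus recovers \(\Rs=\RG\) for degraded side information. At small distortions, it is enough to order the determinants.

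\begin{corollary}\label{cor:low}
Suppose \(|\Km_1|>|\Km_2|\), and let \(\gamma>0\) be the largest eigenvalue of \(\Km_2^{-1}-\Km_1^{-1}\). If the individual distortion constraints in Eq.~\eqref{eq:individual} satisfy
\begin{align}\label{eq:threshold}
\sum_{l=1}^N(e_{1l}+e_{2l})\le\frac1\gamma\Big(1-\frac{|\Km_2|}{|\Km_1|}\Big),
\end{align}
then
\begin{align}\label{eq:lowrdf}
\Rs=\min\ \frac12\log\frac{|\Km_1|}{|\Dm_1|\,|\Dm_2|\,|\Km_2^{-1}+\Lam|},
\end{align}
where the minimum is over the feasible set in Eq.~\eqref{eq:feasible}. Every local minimizer is global.
\end{corollary}
\begin{IEEEproof}
The objective is \(r_1\). At a local minimizer, Eqs.~\eqref{eq:kkt1} and~\eqref{eq:kkt2} in Appendix~\ref{app:exact} give \(\Cm_2\preceq\Dm_1+\Dm_2\). Hence \(\gamma\tr\Cm_2\le1-|\Km_2|/|\Km_1|<1\). Since \(\Cm_1^{-1}\succeq\Cm_2^{-1}-\gamma\Id\),
\begin{align}
\frac{|\Cm_2|}{|\Cm_1|}\ge|\Id-\gamma\Cm_2|\ge1-\gamma\tr\Cm_2\ge\frac{|\Km_2|}{|\Km_1|}.
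\end{align}
This says that \(r_1\ge r_2\), so Theorem~\ref{thm:exact} applies.
\end{IEEEproof}

Up to relabeling the decoders, the determinant condition excludes only a set of measure zero. The ratios among the \(2N\) distortions are unrestricted. Eq.~\eqref{eq:lowrdf} is the two-decoder counterpart of the Max-Det problem of~\cite{xiao,chen}.

\subsection{A Universal Gap}

\begin{theorem}\label{thm:gap}
For all sources, side information and constraints, \(\RG\le\Rs+N\log2\).
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
Given any code with error covariances \(\Em_1\) and \(\Em_2\), we use a Gaussian common layer of precision \(2(\Em_1+\Em_2)^{-1}\). Its rate exceeds an enhancement lower bound by at most \(N\) bits. The complete proof is in Appendix~\ref{app:gap}.
\end{IEEEproof}

\section{Source Compression with Non-Degraded Side Information}\label{sec:nondegraded}

Theorem~\ref{thm:exact} leaves only the case \(r_1=r_2\). In this section, we show that Gaussian test channels can fail there.

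\subsection{Gaussian and Non-Gaussian Common Layers}

We start from a scheme with no common layer, in which each decoder receives its own Wyner-Ziv description. The next definition collects conditions under which no Gaussian common layer can improve it.

\begin{definition}[Certificate]\label{def:cert}
A \emph{certificate} consists of \(\lambda\in[0,1]\) and matrices \(\Dm_i\succ0\) and \(\Zm_i\), for \(i=1,2\), such that
\begin{gather}
0\preceq\Zm_i\preceq\Dm_i\preceq\Km_i,\qquad(\Dm_i^{-1}-\Km_i^{-1})\Zm_i=0,\label{eq:cert1}\\
\Zm_0\triangleq\Zm_1+\Zm_2-(1-\lambda)\Km_1-\lambda\Km_2\succeq0.\label{eq:cert2}
\end{gather}
We associate with it
\begin{align}
\Om_i=\Dm_i-\Zm_i,\qquad\Am_i=\Dm_i^{-1}\Om_i\Dm_i^{-1},\qquad R_0=\frac12\sum_{i=1}^2\log\frac{|\Km_i|}{|\Dm_i|},
\end{align}
and the affine function
\begin{align}
\mathcal L(R,\Dm_1',\Dm_2')=2(R-R_0)+\sum_{i=1}^2\tr\big(\Am_i(\Dm_i'-\Dm_i)\big).
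\end{align}
\end{definition}

\begin{lemma}[Gaussian common layers]\label{lem:gauss}
For every certificate and every Gaussian tuple \((r_1,r_2,\Dm_1',\Dm_2')\),
\begin{align}
\mathcal L(\max\{r_1,r_2\},\Dm_1',\Dm_2')\ge0 .
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

For a symmetric matrix \(\Hm\), define the quadratic form \(q(\Bm)=\tr(\Hm\Bm\Hm\Bm)\).

\begin{lemma}[A binary common layer]\label{lem:binary}
Fix a certificate. Suppose that the quadratic form of \(\Km_1-\Km_2\) takes both signs on the kernel of \(\Zm_0\). Suppose also that some symmetric \(\Hm\) satisfies \(\Zm_0\Hm=0\) and
\begin{align}\label{eq:kappa}
\kappa\triangleq2\tr(\Hm\Zm_1\Hm\Zm_2)+q(\Om_1)+q(\Om_2)+\lambda(1-\lambda)\,q(\Km_1-\Km_2)<0 .
\end{align}
Then there is \(c>0\) such that, for all small \(\epsilon>0\), Lemma~\ref{lem:hb} with a binary \(W\) and Gaussian \(U_1,U_2\) yields a rate \(R_\epsilon\) and distortion matrices \(\Dm_i^\epsilon\preceq\Dm_i\) with
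\begin{align}\label{eq:gain}
\Dm_i^\epsilon=\Dm_i+O(\epsilon^2),\qquad\mathcal L(R_\epsilon,\Dm_1^\epsilon,\Dm_2^\epsilon)\le-c\,\epsilon^2 .
\end{align}
\end{lemma}
\begin{IEEEproof}[Proof Sketch]
We let \(W\in\{-1,1\}\) have conditional mean \(\epsilon f(\xv)\), where \(f\) is a truncated quadratic function with Hessian \(\Hm\). In the coefficient of \(\epsilon^2\), the terms that are linear in the covariance matrices cancel, and the rest tend to \(\kappa/2\) as the truncation is removed. The complete proof is in Appendix~\ref{app:binary}.
\end{IEEEproof}

The two lemmas differ because of concavity. Regard the cost of a common layer as a function of the error covariance \(\Bm\) of the decoder. For a Gaussian layer, the cost \(\frac12\log|\Id+\Lam\Bm|\) is concave in \(\Bm\). For the binary layer, it is proportional to a linear function minus \(q(\Bm)\). This can be strictly convex along \(\Km_1-\Km_2\) when that matrix and \(\Hm\) are both indefinite. Polynomial perturbations were used to disprove Gaussian optimality in channel coding by Abbe and Zheng~\cite{az}. Here the source law is fixed, and the polynomial enters through an additional message.

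\subsection{Main Results}

\begin{theorem}\label{thm:example}
Let \(N=2\),
\begin{align}
\Km_1=\begin{pmatrix}2&1\\1&3\end{pmatrix},\qquad\Km_2=\begin{pmatrix}3&-1\\-1&2\end{pmatrix},
\end{align}
and let \(\Km\) be any matrix with \(\Km\succeq\Km_1\) and \(\Km\succeq\Km_2\). Suppose that decoder \(i\) requires only the component \(X_i\), with distortion \(e_i>0\). If \(e_1^2+e_2^2<8/3\), then
\begin{align}
\Rs<\RGb=\RG=\frac12\log\frac{4}{e_1e_2}.
\end{align}
\end{theorem}
\begin{IEEEproof}
Take \(\lambda=\frac12\), \(\Zm_1=\frac52\bv_2\bv_2^{\T}\), \(\Zm_2=\frac52\bv_1\bv_1^{\T}\), and \(\Dm_i=\Zm_i+e_i\mathsf u_i\mathsf u_i^{\T}\), where \(\mathsf u_1=(1,\frac12)^{\T}\) and \(\mathsf u_2=(-\frac12,1)^{\T}\). We have \(\Km_i=\Zm_i+2\mathsf u_i\mathsf u_i^{\T}\) and \(e_i<2\). Direct computation gives
\begin{align}
\Dm_i^{-1}-\Km_i^{-1}=\Big(\frac1{e_i}-\frac12\Big)\bv_i\bv_i^{\T},\qquad\Am_i=\frac1{e_i}\bv_i\bv_i^{\T},\qquad\Zm_0=0 .
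\end{align}
This is a certificate with \(R_0=\frac12\log\frac4{e_1e_2}\). Lemma~\ref{lem:gauss} gives \(\RGb\ge R_0\), and the feasible point \((0,\Dm_1,\Dm_2)\) gives \(\RG\le R_0\).

The matrix \(\Km_1-\Km_2=\left(\begin{smallmatrix}-1&2\\2&1\end{smallmatrix}\right)\) is indefinite. For \(\Hm=\diag(1,-1)\), we have \(\tr(\Hm\Zm_1\Hm\Zm_2)=0\), \(q(\Om_i)=\frac9{16}e_i^2\) and \(q(\Km_1-\Km_2)=-6\). Hence
\begin{align}
\kappa=\frac9{16}(e_1^2+e_2^2)-\frac32<0 .
\end{align}
By Lemma~\ref{lem:binary}, some distortions \(e_i-s_i\) with \(s_i=O(\epsilon^2)\) are achievable at rate at most \(R_0+\sum_i s_i/(2e_i)-c\epsilon^2/2\). Without a common layer, the distortions \(e_i+s_i\) are achievable at rate \(R_0-\sum_is_i/(2e_i)+O(\epsilon^4)\). Equal time sharing gives \(\Rs\le R_0-c\epsilon^2/4+O(\epsilon^4)\), which is less than \(R_0\) for small \(\epsilon\).
\end{IEEEproof}

With \(\Km=\frac{5+\sqrt5}2\Id\), the two source components are independent and each \(\Km-\Km_i\) has rank one. Each decoder then observes a single noisy linear combination of them.

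\begin{remark}
Take \(\Km=4\Id\), \(e_1=e_2=1\) and \(f(\mathsf x)=(x_1^2-x_2^2)/2\), so that the Gaussian rate is exactly one bit. In units of \(\epsilon^2/2\), and in the limit of no truncation, the common layer costs \(14.5\). The two private layers together save \(7.0625\), and the two distortion reductions together are worth \(7.625\). The net gain is \(0.1875\). The improvement is strict but small, and we have not optimized it.
\end{remark}

\begin{corollary}\label{cor:linear}
There is an absolute constant \(c_0>0\) such that, for every even \(N\), the supremum of \(\RGb-\Rs\) over all instances of length \(N\) with individual distortion constraints lies between \(c_0N\) and \(N\log2\).
\end{corollary}
\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:gap}. For the lower bound, take \(N/2\) independent copies of Theorem~\ref{thm:example} with \(\Km=4\Id\) and \(e_1=e_2=1\). The direct sum of the certificates is a certificate, so \(\RGb=\frac N2\log2\). Coding the copies separately saves a fixed positive amount on each.
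\end{IEEEproof}

The failure does not depend on the particular matrices in Theorem~\ref{thm:example}.

\begin{theorem}\label{thm:dichotomy}
Fix any \(N\), \(\Km\), \(\Km_1\) and \(\Km_2\). The following are equivalent.
\begin{enumerate}
\item The side information is degraded.
\item \(\Rs=\RG\) for all constraint sets \(\mathcal D_1\) and \(\mathcal D_2\).
\item \(\Rs=\RGb\) for every invertible matrix \(\Lm\) and all individual distortion constraints on the components of \(\Lm\xv\).
\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Proof Sketch]
Theorem~\ref{thm:exact} shows that the first statement implies the other two. If \(\Km_1-\Km_2\) is indefinite, we construct a certificate for every \(\lambda\in(0,1)\), using a plane on which \(\Km_1-\Km_2\) takes both signs. For \(\lambda\) close to \(1\), a suitable diagonal \(\Hm\) makes \(\kappa\) negative. The complete proof is in Appendix~\ref{app:dichotomy}.
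\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

For one decoder, the RDF of a vector Gaussian source under individual distortion constraints is attained by a Gaussian test channel. For two decoders with side information, this remains true for all constraints exactly when the side information is degraded. Without degradedness, Gaussian test channels are still optimal when one decoder is the bottleneck, which includes all small distortions for almost every pair of conditional covariance matrices. They are always within one bit per component. The exact RDF in the remaining case \(r_1=r_2\) is open in general. In particular, we do not know whether Eq.~\eqref{eq:hb} with unrestricted auxiliary variables is tight for Gaussian sources.

\appendices

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection{Three Inequalities for an Arbitrary Code}

Fix a code of rate \(R\). For \(\Pm\succeq0\), let \(\yv_\Pm\) be \(\Pm^{1/2}\xv\) plus independent standard Gaussian noise. Let \(\Em(\Pm)\) be the distortion matrix of the conditional mean of \(\xv^n\) given \((M,\yv_\Pm^n)\). Define
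\begin{align}
\eta(\Pm)&=\frac2n h(\xv^n\mid M,\yv_\Pm^n)-N\log(2\pi e),\\
\phi(\Pm)&=\frac2nI(\xv^n;M\mid\yv_\Pm^n)=-\log|\Km^{-1}+\Pm|-\eta(\Pm).\label{eq:phi}
\end{align}
The statistic \(\Km_i^{-1}\EE[\xv\mid\yv_i]\) is sufficient for \(\xv\). It has the form \(\Pm_i\xv+\mathcal N(0,\Pm_i)\), where \(\Pm_i=\Km_i^{-1}-\Km^{-1}\). Thus \(\yv_i\) is equivalent to \(\yv_{\Pm_i}\). We write \(\Em_i=\Em(\Pm_i)\). This matrix is at most the distortion matrix of decoder \(i\).

The following facts are standard. The linear-estimation step behind the third is used in the same way in~\cite{wcw}.

\begin{lemma}\label{lem:levels}
For \(\Pm,\Qm\succeq0\), we have \(\Em(\Pm)\succ0\) and
\begin{align}
\phi(\Pm+\Qm)&\le\phi(\Pm)\le2R,\label{eq:la}\\
\eta(\Pm)&\le\eta(\Pm+\Qm)+\log|\Id+\Qm\Em(\Pm)|,\label{eq:lb}\\
\eta(\Pm+\Qm)&\le-\log|\Em(\Pm)^{-1}+\Qm|.\label{eq:lc}
\end{align}
\end{lemma}
\begin{IEEEproof}
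The pair \((\yv_\Pm,\yv_\Qm)\), with independent noises, is equivalent to \(\yv_{\Pm+\Qm}\). Since \(\phi(\Pm)=\frac2nH(M\mid\yv_\Pm^n)\), Eq.~\eqref{eq:la} follows. In particular, \(\eta(\Pm)\) is finite. The Gaussian maximum-entropy bound and the concavity of \(\log|\cdot|\) give \(\eta(\Pm)\le\log|\Em(\Pm)|\), so \(\Em(\Pm)\succ0\).

Let \(\widehat\xv^n=\EE[\xv^n\mid M,\yv_\Pm^n]\). The innovations \(\yv_\Qm(t)-\Qm^{1/2}\widehat\xv(t)\) have average covariance \(\Id+\Qm^{1/2}\Em(\Pm)\Qm^{1/2}\). Since
\begin{align}
\eta(\Pm)-\eta(\Pm+\Qm)=\frac2nI(\xv^n;\yv_\Qm^n\mid M,\yv_\Pm^n),
\end{align}
the maximum-entropy bound gives Eq.~\eqref{eq:lb}.

Finally, add to \(\widehat\xv(t)\) the innovation multiplied by \((\Em(\Pm)^{-1}+\Qm)^{-1}\Qm^{1/2}\). The new estimate has distortion matrix \((\Em(\Pm)^{-1}+\Qm)^{-1}\), which is therefore at least \(\Em(\Pm+\Qm)\). This gives Eq.~\eqref{eq:lc}.
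\end{IEEEproof}

\subsection{KKT Conditions}

By symmetry, let \(k=1\). Let \((\Lam,\Dm_1,\Dm_2)\) be a local minimizer of
\begin{align}
2r_1=\log|\Km_1|-\log|\Dm_1|-\log|\Dm_2|-\log|\Km_2^{-1}+\Lam|.
\end{align}
A smooth problem with scalar and semidefinite inequality constraints has Lagrange multipliers at a local minimizer if its linearized constraints can be satisfied strictly. This is Robinson's constraint qualification~\cite{bs}. It holds here: for small \(s>0\), the step \((s\Id,-\Dm_1,-\Dm_2)\) gives \(\Lam+s\Id\succ0\), gives \(\Cm_i-s\Cm_i^2\succ0\), and satisfies every distortion constraint strictly.

Let \(\Zm_0\succeq0\) and \(\Ps_i\succeq0\) be the multipliers of \(\Lam\succeq0\) and \(\Dm_i\preceq\Cm_i\). Collect the multipliers of the constraints defining \(\mathcal D_i\) into one matrix \(\Am_i\succeq0\). Stationarity reads
\begin{align}
\Dm_i^{-1}=\Am_i+\Ps_i,\qquad\Cm_1\Ps_1\Cm_1+\Cm_2\Ps_2\Cm_2=\Cm_2+\Zm_0 .
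\end{align}
Complementary slackness gives \(\Lam\Zm_0=0\), \(\Ps_i\Cm_i=\Ps_i\Dm_i\), and
\begin{align}\label{eq:support}
\tr(\Am_i\Dm)\le\tr(\Am_i\Dm_i)\quad\text{for all }\Dm\in\mathcal D_i .
\end{align}
Put \(\Zm_i=\Dm_i\Ps_i\Dm_i=\Cm_i\Ps_i\Cm_i\) and \(\Lam_i=\Dm_i^{-1}-\Cm_i^{-1}\succeq0\). Then
\begin{gather}
0\preceq\Zm_i\preceq\Dm_i,\qquad\Am_i=\Dm_i^{-1}(\Dm_i-\Zm_i)\Dm_i^{-1},\qquad\Lam_i\Zm_i=0,\label{eq:kkt1}\\
\Zm_1+\Zm_2=\Cm_2+\Zm_0 .\label{eq:kkt2}
\end{gather}

\subsection{The Enhanced Observations}

Fix \(\Gam_0\succ0\) with \(\Gam_0\preceq\Cm_1\) and \(\Gam_0\preceq\Cm_2\). For \(\epsilon\in(0,1)\), define
\begin{align}
\Gam_1=(1-\epsilon)\Zm_1+\epsilon\Gam_0,\qquad\Gam_2=(1-\epsilon)(\Cm_2-\Zm_2)+\epsilon\Gam_0 .
\end{align}
Then \(0\prec\Gam_i\preceq\Cm_i\), so \(\Qm_i\triangleq\Gam_i^{-1}-\Cm_i^{-1}\succeq0\). The enhanced observations have precisions
\begin{align}
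\widehat\Pm_i=\Pm_i+\Qm_i=\Gam_i^{-1}-\Lam-\Km^{-1}.
\end{align}
By Eq.~\eqref{eq:kkt2}, \(\Gam_1-\Gam_2=(1-\epsilon)\Zm_0\). Hence \(\widehat\Pm_1\preceq\widehat\Pm_2\) and \(\Lam\Gam_1=\Lam\Gam_2\). Since \(|\Km^{-1}+\widehat\Pm_i|=|\Id-\Lam\Gam_i|/|\Gam_i|\), Eqs.~\eqref{eq:phi} and~\eqref{eq:la} give
\begin{align}\label{eq:middle}
\eta(\widehat\Pm_1)-\log|\Gam_1|\le\eta(\widehat\Pm_2)-\log|\Gam_2| .
\end{align}

Start from \(2R\ge\phi(\Pm_1)=\log|\Km_1|-\eta(\Pm_1)\). Apply Eq.~\eqref{eq:lb} to \((\Pm_1,\Qm_1)\), then Eq.~\eqref{eq:middle}, and then Eq.~\eqref{eq:lc} to \((\Pm_2,\Qm_2)\). We obtain
\begin{align}\label{eq:chain}
2R\ge\log|\Km_1|-\log|\Id+\Qm_1\Em_1|+\log\frac{|\Gam_2|}{|\Gam_1|}+\log|\Em_2^{-1}+\Qm_2| .
\end{align}

The function \(\Em\mapsto\log|\Id+\Qm_1\Em|\) is concave. So is \(\Em\mapsto-\log|\Em^{-1}+\Qm_2|\), because the linear estimation error \((\Em^{-1}+\Qm_2)^{-1}\) is a minimum, in the semidefinite order, of affine functions of \(\Em\). Put
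\begin{align}
\Gm_i=(\Dm_i^{-1}+\Qm_i)^{-1}=\Gam_i(\Id+\Lam_i\Gam_i)^{-1}.
\end{align}
The tangents at \(\Dm_1\) and \(\Dm_2\) give
\begin{align}
\log|\Id+\Qm_1\Em_1|&\le\log\frac{|\Dm_1|}{|\Gm_1|}+\tr\big(\Am_1^\epsilon(\Em_1-\Dm_1)\big),\\
-\log|\Em_2^{-1}+\Qm_2|&\le\log|\Gm_2|+\tr\big(\Am_2^\epsilon(\Em_2-\Dm_2)\big),
\end{align}
where \(\Am_1^\epsilon=\Dm_1^{-1}(\Dm_1-\Gm_1)\Dm_1^{-1}\) and \(\Am_2^\epsilon=\Dm_2^{-1}\Gm_2\Dm_2^{-1}\). Substituting into Eq.~\eqref{eq:chain} yields
\begin{align}
2R\ge\log\frac{|\Km_1|}{|\Dm_1|}+\log\frac{|\Id+\Lam_2\Gam_2|}{|\Id+\Lam_1\Gam_1|}-\sum_{i=1}^2\tr\big(\Am_i^\epsilon(\Em_i-\Dm_i)\big).
\end{align}

Let \(\epsilon\to0\) and use \(\Lam_i\Zm_i=0\). For decoder \(1\), we have \(\Lam_1\Gam_1\to0\) and \(\Gm_1\to\Zm_1\). For decoder \(2\), we have \(\Id+\Lam_2\Gam_2\to\Dm_2^{-1}\Cm_2\) and
\begin{align}
\Gm_2\to(\Cm_2-\Zm_2)\Cm_2^{-1}\Dm_2=\Dm_2-\Zm_2,
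\end{align}
because \(\Zm_2\Cm_2^{-1}=\Zm_2\Dm_2^{-1}\). Thus \(\Am_i^\epsilon\to\Am_i\), and every code satisfies
\begin{align}
2R\ge2r_1-\sum_{i=1}^2\tr\big(\Am_i(\Em_i-\Dm_i)\big).
\end{align}
If the distortion matrices of the code lie in \((1+\delta)\mathcal D_i\), Eq.~\eqref{eq:support} bounds the sum by \(\delta\sum_i\tr(\Am_i\Dm_i)\). Letting \(\delta\to0\) proves \(r_1\le\Rs\).

If \(r_k=\max\{r_1,r_2\}\) at a local minimizer of \(r_k\), then \(r_k\le\Rs\le\RG\le r_k\). This is the first consequence. If a minimizer of \(\max\{r_1,r_2\}\) has \(r_1\neq r_2\), it is a local minimizer of the larger of the two functions, and the second consequence follows.

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Fix a code of rate \(R\) with distortion matrices in \((1+\delta)\mathcal D_i\), and keep the notation of Lemma~\ref{lem:levels}. Note that \(\Em_i\preceq\Km_i\). Consider the precision
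\begin{align}
\widehat\Pm=\Pm_1+(\Km_2^{-1}+\Em_1^{-1})=\Pm_2+(\Km_1^{-1}+\Em_1^{-1}).
\end{align}
Eq.~\eqref{eq:lb}, applied to the first decomposition, gives \(\eta(\Pm_1)\le\eta(\widehat\Pm)+\log|2\Id+\Km_2^{-1}\Em_1|\). Eq.~\eqref{eq:lc}, applied to the second, gives \(\eta(\widehat\Pm)\le-\log|\Em_1^{-1}+\Em_2^{-1}|\). Therefore
\begin{align}\label{eq:gaplower}
2R\ge\log|\Km_1|+\log|\Em_1^{-1}+\Em_2^{-1}|-\log|2\Id+\Km_2^{-1}\Em_1| .
\end{align}

Now put \(\Sm=\Em_1+\Em_2\), \(\Lam=2\Sm^{-1}\) and \(\Dm_i=(\Em_i^{-1}+\Lam)^{-1}\). Then \(\Dm_i\preceq\Cm_i\) and \(\Dm_i\preceq\Em_i\). Using \(|\Sm|=|\Em_1||\Em_2||\Em_1^{-1}+\Em_2^{-1}|\), we obtain
\begin{align}
2r_1={}&\log|\Km_1|+\log|\Em_1^{-1}+\Em_2^{-1}|-\log|2\Id+\Km_2^{-1}\Sm|\notag\\
&+\sum_{i=1}^2\log|\Id+2\Sm^{-1}\Em_i| .
\end{align}
Since \(\Sm\succeq\Em_1\), the first line is at most \(2R\) by Eq.~\eqref{eq:gaplower}. If \(x_1,\dots,x_N\in(0,1)\) are the eigenvalues of \(\Sm^{-1}\Em_1\), the second line equals
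\begin{align}
\sum_{l=1}^N\log\big[(1+2x_l)(3-2x_l)\big]\le N\log4 .
\end{align}
Thus \(r_1\le R+N\log2\). The construction is symmetric in the two decoders, so the same bound holds for \(r_2\). Dividing both \(\Dm_i\) by \(1+\delta\) gives a feasible point and adds \(N\log(1+\delta)\) to each rate. Letting \(\delta\to0\) completes the proof.

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

It suffices to prove that \(\mathcal L(\lambda r_1+(1-\lambda)r_2,\Dm_1',\Dm_2')\ge0\). This inequality is affine in the tuple, so it is preserved by convex combinations. Taking the Kronecker product of a certificate with \(\Id_n\) gives a certificate for blocks of length \(n\). Hence it suffices to treat \(n=1\).

Let \(\Lam\succeq0\) and \(0\prec\Dm_i'\preceq(\Km_i^{-1}+\Lam)^{-1}\), and put \(F(\Bm)=\log|\Id+\Lam\Bm|\). By Eq.~\eqref{eq:rk}, the quantity to be bounded equals
\begin{align}\label{eq:gaussL}
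\sum_{i=1}^2\Big[\log\frac{|\Dm_i|}{|\Dm_i'|}+\tr\big(\Am_i(\Dm_i'-\Dm_i)\big)\Big]-(1-\lambda)F(\Km_1)-\lambda F(\Km_2).
\end{align}

We claim that the \(i\)-th bracket is at least \(F(\Zm_i)\). The claim is invariant under a change of coordinates, so assume \(\Dm_i=\Id\). Then \(\Am_i=\Id-\Zm_i\). We have \(\Lam\preceq(\Dm_i')^{-1}-\Km_i^{-1}\), and \(\Km_i^{-1}\Zm_i=\Zm_i\) by Eq.~\eqref{eq:cert1}. Hence
\begin{align}
\Zm_i^{1/2}\Lam\Zm_i^{1/2}\preceq\Zm_i^{1/2}\big((\Dm_i')^{-1}-\Id\big)\Zm_i^{1/2},
\end{align}
and therefore
\begin{align}
F(\Zm_i)&\le\log\big|\Id+\Zm_i((\Dm_i')^{-1}-\Id)\big|\notag\\
&=\log\big|\Id+\Am_i(\Dm_i'-\Id)\big|-\log|\Dm_i'|\notag\\
&\le\tr\big(\Am_i(\Dm_i'-\Id)\big)-\log|\Dm_i'| .
\end{align}
The last step applies \(\log|\Bm|\le\tr(\Bm-\Id)\) to the positive definite matrix \(\Id-\Am_i+\Am_i^{1/2}\Dm_i'\Am_i^{1/2}\). This proves the claim.

On positive semidefinite matrices, \(F\) is nondecreasing and concave. It is also subadditive, since \(|\Id+\Bm+\Bm'|\le|\Id+\Bm||\Id+\Bm'|\) for \(\Bm,\Bm'\succeq0\). By Eq.~\eqref{eq:cert2},
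\begin{align}
F(\Zm_1)+F(\Zm_2)\ge F(\Zm_1+\Zm_2)\ge F\big((1-\lambda)\Km_1+\lambda\Km_2\big)\ge(1-\lambda)F(\Km_1)+\lambda F(\Km_2).
\end{align}
Thus the expression in Eq.~\eqref{eq:gaussL} is nonnegative.

\section{Proof of Lemma~\ref{lem:binary}}\label{app:binary}

Let \(U_i\) be a Gaussian test channel of precision \(\Dm_i^{-1}-\Km_i^{-1}\). Then \(\Cov(\xv\mid U_i,\yv_i)=\Dm_i\) and \(\sum_iI(\xv;U_i\mid\yv_i)=R_0\). For a bounded function \(f\) and small \(\epsilon\), let \(W\in\{-1,1\}\) be conditionally independent of all other variables given \(\xv\), with
\begin{align}
\Pr(W=w\mid\xv)=\frac{1+\epsilon wf(\xv)}2 .
\end{align}

\subsection{Expansion for Bounded \(f\)}

Let \(O\) be one of the Gaussian observations \(\yv_i\) or \((U_i,\yv_i)\), and let \(\Bm=\Cov(\xv\mid O)\). Define
\begin{align}
v_f(\Bm)=\EE[\Var(f(\xv)\mid O)],\qquad\mathbf c=\Cov(\xv,f(\xv)\mid O),\qquad\Gm_f(\Bm)=\EE[\mathbf c\mathbf c^{\T}].
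\end{align}
A sign with mean \(t\) has entropy \(\log2-t^2/2+O(t^4)\). Hence
\begin{align}
2I(\xv;W\mid O)=\epsilon^2v_f(\Bm)+O(\epsilon^4).
\end{align}
Moreover, \(\EE[(\xv-\EE[\xv\mid O])W\mid O]=\epsilon\mathbf c\) and \(W^2=1\). The estimate \(\EE[\xv\mid O]+\epsilon W\mathbf c\) therefore has distortion matrix exactly \(\Bm-\epsilon^2\Gm_f(\Bm)\). We accordingly set \(\Dm_i^\epsilon=\Dm_i-\epsilon^2\Gm_f(\Dm_i)\).

Let \(R_\epsilon\) be the right-hand side of Eq.~\eqref{eq:hb}. By the chain rule,
\begin{align}
I(\xv;U_i\mid W,\yv_i)=I(\xv;U_i\mid\yv_i)+I(\xv;W\mid U_i,\yv_i)-I(\xv;W\mid\yv_i).
\end{align}
It follows that \(\mathcal L(R_\epsilon,\Dm_1^\epsilon,\Dm_2^\epsilon)=\epsilon^2\mathcal J(f)+O(\epsilon^4)\), where
\begin{align}
\mathcal J(f)=\max_kv_f(\Km_k)+\sum_{i=1}^2\Big[v_f(\Dm_i)-v_f(\Km_i)-\tr\big(\Am_i\Gm_f(\Dm_i)\big)\Big].
\end{align}

The quantities \(v_f\) and \(\Gm_f\) are quadratic in \(f\). They satisfy \(v_f(\Bm)\le\EE[f^2]\) and, by the Cauchy-Schwarz inequality, \(\tr\Gm_f(\Bm)\le\tr(\Bm)\EE[f^2]\). Thus \(\mathcal J\) is continuous on \(L^2(\mathcal N(0,\Km))\). Bounded functions are dense in this space, so it suffices to find one square-integrable \(f\) with \(\mathcal J(f)<0\).

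\subsection{Evaluation for Quadratic \(f\)}

Take \(f(\mathsf x)=\frac12\mathsf x^{\T}\Hm\mathsf x+\gv^{\T}\mathsf x\) with \(\Zm_0\gv=0\), and put \(\Th=\Hm\Km\Hm+\gv\gv^{\T}\). Write \(\xv=\mathbf m+\boldsymbol\xi\), where \(\mathbf m=\EE[\xv\mid O]\sim\mathcal N(0,\Km-\Bm)\) and \(\boldsymbol\xi\sim\mathcal N(0,\Bm)\) is independent of \(O\). Then
\begin{align}
f(\xv)=f(\mathbf m)+(\Hm\mathbf m+\gv)^{\T}\boldsymbol\xi+\tfrac12\boldsymbol\xi^{\T}\Hm\boldsymbol\xi .
\end{align}
The last term has variance \(q(\Bm)/2\) and is uncorrelated with \(\boldsymbol\xi\). The vector \(\Hm\mathbf m+\gv\) has second moment matrix \(\Th-\Hm\Bm\Hm\). Consequently,
\begin{align}
v_f(\Bm)=\tr(\Th\Bm)-\tfrac12q(\Bm),\qquad\Gm_f(\Bm)=\Bm(\Th-\Hm\Bm\Hm)\Bm .
\end{align}

The difference \(v_f(\Km_1)-v_f(\Km_2)\) equals \(\gv^{\T}(\Km_1-\Km_2)\gv\) plus a term that does not depend on \(\gv\). By hypothesis, we can choose \(\gv\) in the kernel of \(\Zm_0\) so that this difference vanishes. Then
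\begin{align}
\max_kv_f(\Km_k)=\lambda v_f(\Km_1)+(1-\lambda)v_f(\Km_2).
\end{align}
Since \(\Dm_i\Am_i\Dm_i=\Om_i\) and \(\Dm_i-\Om_i=\Zm_i\), we also have
\begin{align}
v_f(\Dm_i)-\tr\big(\Am_i\Gm_f(\Dm_i)\big)
&=\tr(\Th\Zm_i)-\tfrac12q(\Dm_i)+\tr(\Hm\Om_i\Hm\Dm_i)\notag\\
&=\tr(\Th\Zm_i)+\tfrac12\big[q(\Om_i)-q(\Zm_i)\big].
\end{align}
Therefore
\begin{align}
\mathcal J(f)=\tr(\Th\Zm_0)+\frac12\Big[(1-\lambda)q(\Km_1)+\lambda q(\Km_2)+\sum_{i=1}^2\big(q(\Om_i)-q(\Zm_i)\big)\Big].
\end{align}
The first term vanishes, because \(\Zm_0\Hm=0\) and \(\Zm_0\gv=0\). Since \(q\) is a quadratic form and \(\Zm_0\Hm=0\),
\begin{align}
(1-\lambda)q(\Km_1)+\lambda q(\Km_2)
&=q(\Zm_1+\Zm_2-\Zm_0)+\lambda(1-\lambda)q(\Km_1-\Km_2)\notag\\
&=q(\Zm_1+\Zm_2)+\lambda(1-\lambda)q(\Km_1-\Km_2).
\end{align}
We conclude that \(\mathcal J(f)=\kappa/2<0\).

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{app:dichotomy}

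The first statement implies the second by the remark following Theorem~\ref{thm:exact}. The second implies the third, because \(\Rs\le\RGb\le\RG\) and an individual constraint on \(\Lm\xv\) is a trace constraint on \(\Dm\). It remains to disprove the third statement when \(\Km_1-\Km_2\) is indefinite.

\subsection{A Family of Certificates for \(N=2\)}

Label the decoders so that \(|\Km_1|\ge|\Km_2|\). Fix \(s\in(0,1)\) and put \(\lambda=1-s\). Choose coordinates in which \(s\Km_1+\lambda\Km_2=\Id\). With \(\Del=\Km_1-\Km_2\), we have
\begin{align}
\Km_1=\Id+\lambda\Del,\qquad\Km_2=\Id-s\Del .
\end{align}
Let \(\delta_+>0>\delta_-\) be the eigenvalues of \(\Del\), and put \(p=-\delta_+\delta_->0\). Since \(\Km_2\succ0\), we have \(s\delta_+<1\), and hence \(\delta_-<-sp<0\). A rotation therefore brings \(\Del\) to the form
\begin{align}
\Del=\begin{pmatrix}-sp&b\\b&a\end{pmatrix},\qquad b^2=p(1-sa).
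\end{align}
Using \(\tr\Del=a-sp\) and \(|\Del|=-p\), we find
\begin{align}
|\Km_1|=1+\lambda(a-p),\qquad|\Km_2|=1-sa .
\end{align}
Thus \(a-\lambda p=|\Km_1|-|\Km_2|\ge0\). It follows that
\begin{align}\label{eq:inverse}
(\Km_2^{-1})_{11}=1,\qquad\frac1{(\Km_1^{-1})_{22}}=1+\omega,\qquad\omega\triangleq\frac{\lambda(a-\lambda p)}{1-\lambda sp}\ge0,
\end{align}
where the denominator is \((\Km_1)_{11}>0\).

For \(t>0\), define
\begin{align}
\Zm_1=\bv_2\bv_2^{\T},\qquad\Zm_2=\bv_1\bv_1^{\T},\qquad\Dm_i=(\Km_i^{-1}+t\,\bv_i\bv_i^{\T})^{-1}.
\end{align}
For \(\Dm\succ0\), the inequality \(\bv_l\bv_l^{\T}\preceq\Dm\) is equivalent to \((\Dm^{-1})_{ll}\le1\). Hence Eq.~\eqref{eq:inverse} gives \(\Zm_i\preceq\Dm_i\). The other conditions in Eq.~\eqref{eq:cert1} hold by construction, and \(\Zm_0=0\). These data therefore form a certificate.

\subsection{Making \(\kappa\) Negative}

Take \(\Hm=\diag(1,-\tau)\), so that \(\tr(\Hm\Zm_1\Hm\Zm_2)=0\). As \(t\to\infty\), we have \(\Om_1\to\omega\bv_2\bv_2^{\T}\) and \(\Om_2\to0\). Therefore
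\begin{align}\label{eq:kappalimit}
\kappa\to\tau^2\omega^2+\lambda s\big(s^2p^2+\tau^2a^2-2\tau b^2\big).
\end{align}

As \(s\to0\), the numbers \(\delta_\pm\) converge to the eigenvalues of \(\Km_2^{-1}(\Km_1-\Km_2)\). These eigenvalues do not depend on the coordinates, and they are nonzero. Thus \(p\) and \(b^2\) converge to the same limit \(p_0>0\), while \(a\) and \(\omega\) remain bounded. With \(\tau=s^{3/2}\), the limit in Eq.~\eqref{eq:kappalimit} equals
\begin{align}
-(2p_0+o(1))\,s^{5/2}+O(s^3).
\end{align}
Choosing \(s\) small and then \(t\) large gives \(\kappa<0\).

\subsection{Arbitrary \(N\) and the Choice of Constraints}

For \(N>2\), diagonalize \(\Km_1\) and \(\Km_2\) simultaneously by a change of coordinates. Choose two coordinates on which \(\Km_1-\Km_2\) has opposite signs, and write \(\Km_i=\Km_i'\oplus\Km_i''\), where \(\Km_i'\) is the corresponding \(2\times2\) block. Apply the construction above to \((\Km_1',\Km_2')\). On the second block, set \(\Dm_i=\Zm_i=\Km_i''\) and \(\Hm=0\). Then
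\begin{align}
\Zm_0=0\oplus\big(\lambda\Km_1''+(1-\lambda)\Km_2''\big)\succeq0,
\end{align}
and \(\kappa\) is unchanged. All hypotheses of Lemma~\ref{lem:binary} hold. That lemma places no condition on \(\Km\).

Fix \(\epsilon\) for which \(\mathcal L(R_\epsilon,\Dm_1^\epsilon,\Dm_2^\epsilon)<0\) and \(\Dm_i^\epsilon\succ0\). Any two positive semidefinite matrices are simultaneously diagonalizable by congruence. Hence there is an invertible \(\Lm\) such that \(\Am_i=\Lm^{\T}\diag(w_{i1},\dots,w_{iN})\Lm\) for \(i=1,2\), with \(w_{il}\ge0\). Impose on the components of \(\Lm\xv\) the individual distortion constraints
\begin{align}
e_{il}=(\Lm\Dm_i^\epsilon\Lm^{\T})_{ll}>0 .
\end{align}
Then \(\Rs\le R_\epsilon\). Every Gaussian tuple that meets these constraints satisfies \(\tr(\Am_i\Dm_i')\le\tr(\Am_i\Dm_i^\epsilon)\). Lemma~\ref{lem:gauss} therefore gives
\begin{align}
2\RGb\ge2R_0-\sum_{i=1}^2\tr\big(\Am_i(\Dm_i^\epsilon-\Dm_i)\big)>2R_\epsilon\ge2\Rs .
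\end{align}
Thus the third statement fails, which completes the proof.

\end{document}
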